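# An elementary solution of Tingley's problem for $B(H)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Polo and Peralta proved that every surjective isometry between the unit spheres of $B(K)$ and $B(H)$ extends to a complex linear or conjugate linear isometry. We give a short proof, valid in all dimensions, that uses only basic Hilbert space theory. Distances in the sphere determine the rank-one operators, their real inner products, and singular value decompositions. Linearity follows directly.

## 1. Introduction

Write $S(X)$ for the unit sphere of a normed space $X$. We prove the main theorem of [3].

**Theorem.** *Let $H$ and $K$ be complex Hilbert spaces, and let $f:S(B(K))\to S(B(H))$ be a surjective isometry. Then $f$ extends to a surjective isometry $T:B(K)\to B(H)$ that is complex linear or conjugate linear.*

### Previous proofs

Tanaka [10] settled the finite-dimensional case. Fernández-Polo and Peralta [3, Theorem 3.2] proved the general case. They use the Akemann–Pedersen description of the faces of the unit ball, partial isometries in $B(H)^{**}$, Mankiewicz's extension theorem, structure theorems for real linear isometries, and Tanaka's result. They later obtained real linear extensions for all von Neumann algebras [4].

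The simplest earlier proof that I know is due to Mori and Ozawa [6, Section 3]. It treats $\dim K>2$ and allows any normed space as the target. It is short, but it rests on three substantial results:

- sphere isometries preserve maximal faces and their opposites (Tingley, Cheng–Dong, Tanaka);
- the Russo–Dye theorem;
- a strengthening of Mankiewicz's theorem [6, Theorem 2], whose proof uses the original theorem and a passage to $\ell_\infty/c_0$ quotients.

A 2026 preprint of OpenAI [7] solves Tingley's problem for all real Banach spaces. Its proof uses an ultrapower, Darbo's fixed point theorem, an analysis of extremal chords, and the Mazur–Ulam theorem.

Both [6] and [7] give a real linear extension. The alternative between complex and conjugate linearity needs a further argument.

### What is new

The contribution of this note is the proof. It uses no facial structure, duality theory, fixed point theorem, or earlier theorem about isometries. Its most advanced ingredients are the polar decomposition, the spectral theorem, and the existence of weakly convergent subsequences of bounded sequences in Hilbert space. Unlike [6] and [7], it uses the operator structure of both spaces.

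There are two main points.

1. Lemma 2 characterizes the rank-one operators by distances alone. I have not found this criterion in the literature. Its short proof replaces the spectral and bidual analysis in [3, Section 2].
2. The extension is read off from singular value decompositions. We never have to show that $f$ is affine on a face, or to glue partial extensions.

The same proof gives the theorem on $\ell_\infty$-sums [3, Theorem 3.3]; see Section 4.

Several ingredients have precedents, although all are proved here. The plan of starting with rank-one partial isometries comes from [9] and [3]. Lemma 1 is a special case of [5, Proposition 2.2]. Lemma 3 is a rank-one version of an observation in [6, Sections 4–5]. The quadratic equation in Lemma 4 appears in the proof of [5, Proposition 3.3]; see also [8]. Deducing linearity from matching families of functionals is a device used in [2] and [6].

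### Notation

The zero space is trivial, so all Hilbert spaces are assumed nonzero. Inner products are linear in the first variable, and $\eta\xi^*$ denotes the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. Let
$$R(H)=\{\eta\xi^*:\ \xi,\eta\in H,\ \|\xi\|=\|\eta\|=1\}$$
be the set of rank-one operators of norm one. For $x\in B(H)$ and $e=\eta\xi^*\in R(H)$, define
$$[x,e]=\operatorname{Re}\langle x\xi,\eta\rangle,
\qquad\qquad
x\perp e\iff x\xi=0\ \text{ and }\ x^*\eta=0 .$$
Neither definition depends on the representation of $e$. The real linear functionals $[\,\cdot\,,e]$ separate the points of $B(H)$.

If $x\perp e$, then $x+te$ is block diagonal from $\mathbb C\xi\oplus\xi^\perp$ to $\mathbb C\eta\oplus\eta^\perp$ for every scalar $t$. Hence
$$\|x+te\|=\max(\|x\|,|t|),\qquad \operatorname{rank}(x+e)=\operatorname{rank}x+1. \tag{1}$$

## 2. What distances determine

In this section $S=S(B(H))$ and $R=R(H)$.

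**Lemma 1.** *Let $y\in S$ and $e=\eta\xi^*\in R$. If $\|y+e\|=2$, then $y\xi=\eta$ and $y^*\eta=\xi$; that is, $y-e\perp e$.*

*Proof.* Choose unit vectors $\zeta_n$ with $\|(y+e)\zeta_n\|\to2$ and $\langle\zeta_n,\xi\rangle\ge0$. Then $\langle\zeta_n,\xi\rangle=\|e\zeta_n\|\to1$, so $\zeta_n\to\xi$. Thus $\|y\xi+\eta\|=2$, and the parallelogram law gives $y\xi=\eta$. Apply the same argument to the adjoints. ∎

**Lemma 2 (rank one).** *An operator $x\in S$ has rank one if and only if there is $z\in S$ such that*
$$y\in S,\quad\|y-z\|=2\quad\Longrightarrow\quad\|y-x\|\le1. \tag{2}$$

*Proof.* If $x\in R$, then $z=-x$ satisfies (2), by Lemma 1 and (1).

Conversely, assume (2). We may suppose $\dim H\ge2$. Choose unit vectors $\xi_n$ with $\|z\xi_n\|\to1$ that converge weakly to a vector $\xi$, possibly zero. Fix a unit vector $\omega\perp z\xi$. Given any unit vector $\zeta\perp\xi$, put
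$$y_\pm=\pm\,\omega\zeta^*-(1-\omega\omega^*)\,z\,(1-\zeta\zeta^*).$$
By (1), $y_\pm\in S$. Since $y_\pm+z=\pm\omega\zeta^*+(1-\omega\omega^*)z\zeta\zeta^*+\omega\omega^*z$, we have
$$\|(y_\pm+z)\xi_n\|\le2|\langle\xi_n,\zeta\rangle|+|\langle z\xi_n,\omega\rangle|\longrightarrow0 .$$
Hence $\|(y_\pm-z)\xi_n\|\to2$, and so $\|y_\pm-z\|=2$.

Now (2) gives $\|x\zeta\mp\omega\|=\|(x-y_\pm)\zeta\|\le1$ for both signs. By the parallelogram law, $x\zeta=0$. Thus $x$ vanishes on $\xi^\perp$, which has codimension at most one. As $x\neq0$, it has rank one. ∎

**Lemma 3 (singular values).** *Let $x\in S$, $e\in R$ and $0\le s\le1$. Then $x-se\perp e$ if and only if there are $y_+,y_-\in S$ with*
$$\|y_\pm\pm e\|=2\qquad\text{and}\qquad\|x-y_\pm\|\le1\mp s .$$

*Proof.* If $k=x-se\perp e$, then by (1) we have $\|k\|\le1$, and $y_\pm=k\pm e$ have the required properties.

Conversely, suppose that $y_\pm$ exist, and write $e=\eta\xi^*$. Lemma 1 gives $y_\pm\xi=\pm\eta$. Therefore
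$$\|x\xi-\eta\|\le1-s,\qquad\|x\xi+\eta\|\le1+s .$$
These inequalities place $x\xi$ in two tangent balls of a Hilbert space, whose only common point is $s\eta$. So $x\xi=s\eta$. Taking adjoints gives $x^*\eta=s\xi$ in the same way. ∎

**Lemma 4 (polarization).** *Let $e,v\in R$, and put $P=\|e+v\|^2$ and $Q=\|e-v\|^2$. Then*
$$[v,e]=\frac{(P-Q)(P+Q-2)}{2(P+Q)} .$$

*Proof.* Choose orthonormal bases separately in the domain and the codomain. After deleting or adding zero rows and columns, we may write
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad v=\begin{pmatrix}a&b\\c&d\end{pmatrix},$$
where $ad=bc$ and $|a|^2+|b|^2+|c|^2+|d|^2=1$. Put $r=\operatorname{Re}a=[v,e]$.

We have $\det(e\pm v)=\pm d$. Thus $(e\pm v)^*(e\pm v)$ has determinant $|d|^2$, and its trace is $2\pm2r$. Its largest eigenvalue is $P$ or $Q$, respectively. Hence
$$P^2-2(1+r)P+|d|^2=0,\qquad Q^2-2(1-r)Q+|d|^2=0 .$$
Subtract and solve for $r$, noting that $P+Q>0$. ∎

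## 3. Proof of the theorem

### Step 1: Rank-one operators

The condition in Lemma 2 involves only distances in the sphere, so $f$ maps $R(K)$ onto $R(H)$.

Let $e\in R(K)$. The rank-one operator $y=-f(-e)$ satisfies $\|y+f(e)\|=2$. By Lemma 1, $y-f(e)\perp f(e)$, and the rank formula in (1) forces $y=f(e)$. Thus $f(-e)=-f(e)$.

It follows that $f$ and $f^{-1}$ preserve all the distances occurring in Lemmas 3 and 4. So for $x\in S(B(K))$, $e,v\in R(K)$ and $s\in[0,1]$,
$$x-se\perp e\iff f(x)-sf(e)\perp f(e), \tag{3}$$
$$[f(v),f(e)]=[v,e]. \tag{4}$$
Taking $s=0$ in (3) shows that the bijection $f:R(K)\to R(H)$ preserves orthogonality in both directions. In particular, it preserves maximal families of pairwise orthogonal elements.

### Step 2: Singular value decompositions

Call $x\in S(B(K))$ *diagonal* if
$$x=\sum_i s_ie_i,$$
where $s_i\in[0,1]$ and the $e_i\in R(K)$ are pairwise orthogonal. Every sum of this form converges in the strong operator topology.

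Diagonal operators are norm dense in the sphere. Indeed, let $x=u|x|$ be the polar decomposition of $x\in S(B(K))$, and fix $n\ge1$. For $j=1,\dots,n$, choose an orthonormal basis of the spectral subspace of $|x|$ for the interval $(\frac{j-1}{n},\frac jn]$. Let $(\xi_i)$ be the union of these bases, and put $s_i=j/n$ when $\xi_i$ belongs to the $j$th. Then $\sum_i s_i(u\xi_i)\xi_i^*$ is within $1/n$ of $x$. It has norm one because the last spectral subspace is nonzero, so it is diagonal.

We claim that every diagonal $x=\sum_i s_ie_i$ satisfies
$$f(x)=\sum_i s_if(e_i). \tag{5}$$
By adding terms with $s_i=0$, we may assume that the orthogonal family $(e_i)$ is maximal. Then so is $(f(e_i))$. Since $x-s_ie_i\perp e_i$, (3) shows that
$$k=f(x)-\sum_i s_if(e_i)$$
is orthogonal to every $f(e_i)$. If $k\ne0$, choose unit vectors $\eta\in\operatorname{ran}k$ and $\xi\in\operatorname{ran}k^*$. Then $\eta\xi^*$ is also orthogonal to every $f(e_i)$, contradicting maximality. This proves (5).

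### Step 3: Real linearity

For diagonal $x$ and any $e\in R(K)$, equations (5) and (4) give
$$[f(x),f(e)]=\sum_i s_i[f(e_i),f(e)]=\sum_i s_i[e_i,e]=[x,e].$$
By density, $[f(x),f(e)]=[x,e]$ for all $x\in S(B(K))$.

Define $T(0)=0$ and $T(x)=\|x\|\,f(x/\|x\|)$ for $x\ne0$. Then $T:B(K)\to B(H)$ is a norm-preserving bijection extending $f$, and
$$[T(x),f(e)]=[x,e]\qquad\text{for all }x\in B(K),\ e\in R(K). \tag{6}$$
The right side is real linear in $x$, and the functionals $[\,\cdot\,,f(e)]$ separate the points of $B(H)$. Hence $T$ is real linear, and so it is a surjective isometry.

### Step 4: Complex or conjugate linearity

Let $e\in R(K)$, and write $f(e)=\eta\xi^*$ and $f(ie)=\eta_1\xi_1^*$. The operators $e$ and $ie$ are orthogonal to the same elements of $R(K)$. So $f(e)$ and $f(ie)$ are orthogonal to the same elements of $R(H)$.

If $\dim H\ge2$, test this against $\omega\zeta^*$ for all unit vectors $\zeta\perp\xi$ and $\omega\perp\eta$. We obtain $\xi_1\in\mathbb C\xi$ and $\eta_1\in\mathbb C\eta$. If $\dim H=1$, this conclusion is automatic. Thus $f(ie)=\lambda f(e)$ for a scalar $\lambda$ with $|\lambda|=1$. Since $|\lambda-1|=\|ie-e\|=\sqrt2$, we have $\lambda=\pm i$.

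The two sets $\{e\in R(K):f(ie)=\pm if(e)\}$ are closed and disjoint, and they cover $R(K)$. But $R(K)$ is connected, being a continuous image of $S(K)\times S(K)$. So $\lambda$ is the same for all $e$. By (6),
$$[T(ix),f(ie)]=[ix,ie]=[x,e]=[T(x),f(e)]=[\lambda T(x),f(ie)] .$$
As $f(ie)$ ranges over $R(H)$, it follows that $T(ix)=\lambda T(x)$ for all $x$. Therefore $T$ is complex linear if $\lambda=i$, and conjugate linear if $\lambda=-i$. This proves the theorem. ∎

Step 4 takes the place of Dang's theorem on real linear isometries [1], which is used for this purpose in [3].

## 4. Direct sums

**Theorem′** ([3, Theorem 3.3]). *Let $A=\bigoplus_j^{\ell_\infty}B(K_j)$ and $B=\bigoplus_l^{\ell_\infty}B(H_l)$, where the $K_j$ and $H_l$ are complex Hilbert spaces. Every surjective isometry $S(A)\to S(B)$ extends to a surjective real linear isometry $A\to B$.*

*Proof.* Let each algebra act block diagonally on the Hilbert direct sum of its spaces. In Section 2, take $S$ to be the unit sphere of the algebra and $R$ the set of rank-one operators in $S$. These are the $\eta\xi^*$ with $\xi$ and $\eta$ unit vectors in the same summand. Lemmas 1, 3 and 4 and the first implication of Lemma 2 hold with the same proofs.

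For the converse in Lemma 2, say for $A$, choose each $\xi_n$ inside a single summand. If the weak limit $\xi$ has a nonzero component in some $K_j$, then $\xi_n\in K_j$ for all large $n$. So $\xi$ also lies in a single summand.

Let $\zeta\perp\xi$ be a unit vector in any summand $K_j$. There is a unit vector $\omega\in K_j$ with $\omega\perp z\xi$: if $\xi\perp K_j$, take $\omega=\zeta$, and otherwise use that $\dim K_j\ge2$. The operators $y_\pm$ then lie in $A$, and the same calculation gives $x\zeta=0$. These vectors $\zeta$ span a dense subspace of $\xi^\perp$, so $x$ has rank one.

Steps 1–3 now apply, provided that two choices in Step 2 are made blockwise. Take each basis vector $\xi_i$ inside a summand, which is possible because the spectral projections of $|x|$ are block diagonal. When $k\neq0$, take $\eta$ and $\xi$ from the ranges of a single nonzero block of $k$ and of its adjoint. ∎

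## References

1. T. Dang, *Real isometries between JB\*-triples*, Proc. Amer. Math. Soc. **114** (1992), 971–980.
2. X. N. Fang and J. H. Wang, *Extension of isometries between the unit spheres of normed space $E$ and $C(\Omega)$*, Acta Math. Sin. (Engl. Ser.) **22** (2006), 1819–1824.
3. F. J. Fernández-Polo and A. M. Peralta, *On the extension of isometries between the unit spheres of a C\*-algebra and $B(H)$*, Trans. Amer. Math. Soc. Ser. B **5** (2018), 63–80; arXiv:1701.02916.
4. F. J. Fernández-Polo and A. M. Peralta, *On the extension of isometries between the unit spheres of von Neumann algebras*, J. Math. Anal. Appl. **466** (2018), 127–143; arXiv:1709.08529.
5. F. J. Fernández-Polo and A. M. Peralta, *Low rank compact operators and Tingley's problem*, Adv. Math. **338** (2018), 1–40; arXiv:1611.10218.
6. M. Mori and N. Ozawa, *Mankiewicz's theorem and the Mazur–Ulam property for C\*-algebras*, Studia Math. **250** (2020), 265–281; arXiv:1804.10674.
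7. OpenAI, *A positive solution to Tingley's problem*, preprint, September 23, 2026, github.com/openai/math.
8. A. M. Peralta, *Preservers of triple transition pseudo-probabilities in connection with orthogonality preservers and surjective isometries*, arXiv:2208.01464.
9. A. M. Peralta and R. Tanaka, *A solution to Tingley's problem for isometries between the unit spheres of compact C\*-algebras and JB\*-triples*, arXiv:1608.06327.
10. R. Tanaka, *The solution of Tingley's problem for the operator norm unit sphere of complex $n\times n$ matrices*, Linear Algebra Appl. **494** (2016), 274–285.

Section and theorem numbers refer to the arXiv versions.
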